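\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{{\bf A}}
\newcommand\LL{\mathcal{L}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short proof of magnetic resolvent estimates]{A short proof of the uniform resolvent estimates for critical magnetic Schr\"odinger operators in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^p$--$L^q$ resolvent estimates of Fanelli, Zhang and Zheng for planar Schr\"odinger operators with scaling-critical magnetic potentials, such as the Aharonov--Bohm potential. The whole range of exponents follows from two pointwise bounds for the resolvent kernel, the spectral theorem and interpolation, with constants independent of the potential.
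\end{abstract}

\maketitle

\section{Introduction}

Consider, on $L^2(\R^2)$, the magnetic Schr\"odinger operator
\begin{equation}\label{LA}
\LL_\A=\Big(i\nabla+\frac{\A(\hat x)}{|x|}\Big)^2,\qquad \hat x=\frac{x}{|x|},
\end{equation}
where $\A\in W^{1,\infty}(\mathbb S^1;\R^2)$ is transversal, that is, $\A(\hat x)\cdot\hat x=0$. We take the Friedrichs extension from $C_c^\infty(\R^2\setminus\{0\})$. The model case is the Aharonov--Bohm potential, for which $\A(\hat x)$ is a constant multiple of $(-\hat x_2,\hat x_1)$. This paper concerns the $L^p\to L^q$ bounds for the resolvent of $\LL_\A$.

For the Laplacian in dimension $n\ge3$, such bounds go back to Kenig, Ruiz and Sogge \cite{KRS}, and the full range of exponents was obtained by Guti\'errez \cite{Gut}. The planar case was treated by Frank \cite{Fr} for $q=p'$ and by Ev\'equoz \cite{Ev} in general. The admissible points $(1/p,1/q)$ then lie in the pentagon with vertices
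\begin{equation}\label{pent}
P=(\tfrac34,0),\quad Q=(\tfrac34,\tfrac1{12}),\quad Q'=(\tfrac{11}{12},\tfrac14),\quad P'=(1,\tfrac14),\quad S=(1,0).
\end{equation}
More precisely, they fill its interior and the three open sides $PS$, $SP'$ and $QQ'$. See \cite{KL} for the sharpness of this range.

Fanelli, Zhang and Zheng \cite{FZZ} obtained the same range for $\LL_\A$. They start from the kernel found by Gao, Yin, Zhang and Zheng \cite{GYZZ}, which is the sum of a geometric and a diffractive term. The first term is handled by oscillatory integral theory adapted to a discontinuous amplitude, and the second by a stationary phase analysis with a singular amplitude. In their work on Bochner--Riesz operators of negative order, Guo, Zhang and Zheng \cite{GZZ} shortened the treatment of the geometric term, while still relying on H\"ormander's oscillatory integral theorem and on the analysis of the diffractive term.

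Another approach is by intertwining. The operators constructed in \cite{FSWZZ} carry the estimates for $\LL_\A$ over to perturbations by critical electric potentials. D'Ancona, Gao and Zhang \cite{DGZ} use a Mellin multiplier representation to bound the Aharonov--Bohm wave operators on $L^p$, $1<p<\infty$. This transfers the Euclidean resolvent estimates when $p>1$ and $q<\infty$. As they show, these wave operators are unbounded on $L^1$ and $L^\infty$ for nonzero flux.

Our purpose is to give an elementary proof of the main result of \cite{FZZ}.

\begin{theorem}\label{thm:main}
Suppose that $1\le p<\frac43$, $4<q\le\infty$ and $\frac23\le\frac1p-\frac1q<1$. There is a constant $C$, depending only on $p$ and $q$, such that
\begin{equation}\label{est:main}
\|(\LL_\A-\sigma)^{-1}f\|_{L^q(\R^2)}\le C|\sigma|^{\frac1p-\frac1q-1}\|f\|_{L^p(\R^2)}
\end{equation}
for every $\A$ as above, every $\sigma\in\C\setminus[0,\infty)$ and every $f\in L^p\cap L^2$. This includes the case $p=q'$, $6\le q<\infty$.
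\end{theorem}

\begin{remark}
The proof uses no oscillatory integral estimate, no multiplier or restriction theorem, and no Euclidean case of \eqref{est:main}. Apart from the spectral theorem, the quoted results are separation of variables, classical formulas for Bessel functions, and the Marcinkiewicz and Riesz--Thorin theorems.
\end{remark}

The idea is to keep the two terms of the kernel together. Their sum is the kernel of a function of $\LL_\A$, so the spectral theorem can supply the cancellation which is otherwise extracted from each term by hand. Write $R(\sigma)=(\LL_\A-\sigma)^{-1}$. Taking absolute values in the kernel formula gives the H\"older estimate
\begin{equation}\label{est:holder}
\|R(\sigma+i\eps)-R(\sigma)\|_{L^1\to L^\infty}\lesssim(\eps/|\sigma|)^{1/2},\qquad \im\sigma>0,\ \eps>0.
\end{equation}
We then optimize in $\eps$ twice. The first time, \eqref{est:holder} is balanced against $\|R(\sigma+i\eps)\|_{L^2\to L^2}\le\eps^{-1}$. The second time, it is balanced against the outcome of the first. This gives restricted weak type bounds at $Q$ and $Q'$.

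The ingredients have the following origins. The kernel formula is that of \cite{GYZZ}, and formulas of this kind appear earlier in mathematical physics, for instance in \cite{Sto}. The integrability of the diffractive density is in \cite{FZZ22}. Both facts are proved again below. Balancing an $L^1\to L^\infty$ bound against an $L^2$ bound is the method of Tomas \cite{Tom}, in the restricted weak type form due to Bourgain \cite{Bou}. A second balancing was used to reach the off-diagonal vertices by Guti\'errez \cite{Gut} and by Bak and Seeger \cite{BS}, and it also appears in \cite{FZZ} for the dyadic pieces of each term. For restriction and resolvent estimates for abstract self-adjoint operators, see \cite{GHS,SYY}. Our contribution is to run this scheme on the whole magnetic resolvent, with the shift $\sigma\mapsto\sigma+i\eps$ in place of a dyadic decomposition, so that \eqref{est:holder} is its only input.

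\begin{remark}
By \eqref{est:holder}, the limits $\langle R(\lambda\pm i0)f,g\rangle$ exist for $\lambda>0$ and $f,g\in L^1\cap L^2$. Hence \eqref{est:main} also holds for the boundary values of the resolvent. The eigenvalue bounds for complex perturbations of $\LL_\A$, which are deduced from \eqref{est:main} in \cite{FZZ} by the argument of \cite{Fr}, will not be repeated here.
\end{remark}

Section \ref{sec:pre} derives the resolvent kernel and its two pointwise bounds. Section \ref{sec:main} reduces Theorem \ref{thm:main} to an abstract statement, Theorem \ref{thm:abs}, which is proved in Section \ref{sec:abs}. The appendix contains one elementary computation.

\section{Preliminaries}\label{sec:pre}

\subsection{Some notations}
The implicit constants in $\lesssim$ and $O(\cdot)$ are absolute. Simple functions are assumed to vanish outside a set of finite measure, and $\langle f,g\rangle=\int f\bar g$.

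By transversality, $\A(\cos\theta,\sin\theta)=a(\theta)(-\sin\theta,\cos\theta)$ with $a$ real, so
\[
\LL_\A=-\partial_r^2-r^{-1}\partial_r+r^{-2}\big(i\partial_\theta+a(\theta)\big)^2 .
\]
Choose $\alpha\in[0,1)$ with $\alpha+\frac1{2\pi}\int_0^{2\pi}a\in\Z$. The function $u(\theta)=\exp\big(i\int_0^\theta(a+\alpha)\big)$ is periodic and Lipschitz, and $(i\partial_\theta+a)(uv)=u\,(i\partial_\theta-\alpha)v$. Multiplication by $u$ is an isometry of every $L^p$. It also preserves the $H^1$ functions with compact support in $\R^2\setminus\{0\}$, which are a form core. We may therefore assume from now on that
\[
\LL_\A=-\partial_r^2-r^{-1}\partial_r+r^{-2}(-i\partial_\theta+\alpha)^2,\qquad 0\le\alpha<1 .
\]

Put $\nu_k=|k+\alpha|$ for $k\in\Z$. On functions $g(r)e^{ik\theta}$, the operator $\LL_\A$ acts as the Friedrichs extension of $-\partial_r^2-r^{-1}\partial_r+\nu_k^2r^{-2}$, which is diagonalized by the Hankel transform of order $\nu_k$. Thus $e^{-t\LL_\A}$ acts on $g\in L^2(r\,dr)$ through the kernel
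\begin{equation}\label{weber}
\int_0^\infty e^{-t\lambda^2}J_{\nu_k}(\lambda r_1)J_{\nu_k}(\lambda r_2)\,\lambda\,d\lambda
=\frac1{2t}\,e^{-\frac{r_1^2+r_2^2}{4t}}\,I_{\nu_k}\Big(\frac{r_1r_2}{2t}\Big).
\end{equation}
This identity is Weber's formula \cite[10.22.67]{NIST}; see \cite{Kov} for its use in this setting.

\subsection{Resolvent kernel}
Let $x$ and $y$ have polar coordinates $(r_1,\theta_1)$ and $(r_2,\theta_2)$. Outside a null set of pairs $(x,y)$, there is a unique $\theta\in(-\pi,\pi)$ congruent to $\theta_1-\theta_2$ modulo $2\pi$. For $s>0$ define
\begin{equation}\label{def:B}
d_s=\big(r_1^2+r_2^2+2r_1r_2\cosh s\big)^{1/2},\qquad
B_\alpha(s,\theta)=\frac1\pi\sum_{k\in\Z}\sin(\pi\nu_k)\,e^{-\nu_ks}e^{ik\theta}.
\end{equation}
Summing two geometric series, we will check in the appendix that
\begin{equation}\label{est:B}
\int_0^\infty|B_\alpha(s,\theta)|\,ds\lesssim1,\qquad 0\le\alpha<1,\quad |\theta|<\pi .
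\end{equation}
To a function $h$ on $(0,\infty)$ we associate the kernel
\[
h^\sharp(x,y)=e^{-i\alpha\theta}h(|x-y|)-\int_0^\infty h(d_s)\,B_\alpha(s,\theta)\,ds .
\]
Since $d_s\ge r_1+r_2\ge|x-y|$, the bound \eqref{est:B} implies
\begin{equation}\label{est:sharp}
|h^\sharp(x,y)|\lesssim\sup_{\rho\ge|x-y|}|h(\rho)| .
\end{equation}
Finally, for $\sigma\in\C\setminus[0,\infty)$, the Euclidean Green function is
\[
G_\sigma(\rho)=\frac1{2\pi}K_0\big(\sqrt{-\sigma}\,\rho\big),\qquad \re\sqrt{-\sigma}>0 .
\]

\begin{proposition}[Resolvent kernel]\label{prop:ker}
For $\sigma\in\C\setminus[0,\infty)$ and $f,g\in L^1\cap L^2$,
\begin{equation}\label{eq:ker}
\langle R(\sigma)f,g\rangle=\iint G_\sigma^\sharp(x,y)f(y)\overline{g(x)}\,dy\,dx .
\end{equation}
\end{proposition}

Before the proof, we record all that we need about $G_\sigma$.

\begin{lemma}\label{lem:G}
Let $\omega(\rho)=\log(1+\rho^{-1/2})$. For all $\rho>0$,
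\begin{align}
|G_\sigma(\rho)|&\lesssim\omega(|\sigma|^{1/2}\rho), &&\sigma\in\C\setminus[0,\infty),\label{est:G1}\\
|G_{\sigma+i\eps}(\rho)-G_\sigma(\rho)|&\lesssim(\eps/|\sigma|)^{1/2}, &&\im\sigma>0,\ \eps>0.\label{est:G2}
\end{align}
\end{lemma}

\begin{proof}
We have $K_0'=-K_1$. The asymptotics of these functions at zero and at infinity \cite[10.30.2, 10.30.3, 10.40.2]{NIST} give, for $\re w>0$,
\[
|K_0(w)|\lesssim\omega(|w|),\qquad
|wK_1(w)|\lesssim(1+|w|^{1/2})e^{-\re w}\lesssim\Big(\frac{|w|}{\re w}\Big)^{1/2}.
\]
The first bound is \eqref{est:G1}. Now let $\im\sigma>0$ and $w=\sqrt{-\sigma}\,\rho$. Then
\[
\frac{\im\sigma}{|\sigma|}=\frac{|\im (w^2)|}{|w|^2}\le\frac{2\re w}{|w|},
\]
and so
\[
|\partial_\sigma G_\sigma(\rho)|=\frac{|wK_1(w)|}{4\pi|\sigma|}\lesssim|\sigma|^{-1/2}(\im\sigma)^{-1/2}.
\]
Integrate this along $\sigma+it$, $0\le t\le\eps$. Since $|\sigma+it|\ge|\sigma|$ and $\im(\sigma+it)\ge t$, we obtain \eqref{est:G2}.
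\end{proof}

\begin{proof}[{\bf The proof of Proposition \ref{prop:ker}}]
Let $h_t(\rho)=(4\pi t)^{-1}e^{-\rho^2/4t}$. By \eqref{est:sharp}, $|h_t^\sharp(x,y)|\lesssim h_t(|x-y|)$, so $h_t^\sharp$ is the kernel of a bounded operator on $L^2$. With $z=r_1r_2/2t$,
\[
h_t^\sharp(x,y)=\frac1{4\pi t}\,e^{-\frac{r_1^2+r_2^2}{4t}}
\Big[e^{z\cos\theta-i\alpha\theta}-\int_0^\infty e^{-z\cosh s}B_\alpha(s,\theta)\,ds\Big].
\]
By \eqref{def:B}, \eqref{est:B} and Fubini's theorem, the $k$-th Fourier coefficient of the bracket, as a function of $\theta\in(-\pi,\pi)$, is
\[
\frac1\pi\int_0^\pi e^{z\cos\theta}\cos(\nu_k\theta)\,d\theta-\frac{\sin(\pi\nu_k)}\pi\int_0^\infty e^{-z\cosh s-\nu_ks}\,ds .
\]
This is Schl\"afli's integral for $I_{\nu_k}(z)$ \cite[10.32.4]{NIST}. Comparing with \eqref{weber} on each angular mode, we see that $h_t^\sharp$ is the kernel of $e^{-t\LL_\A}$.

For $\sigma<0$ we have $R(\sigma)=\int_0^\infty e^{\sigma t}e^{-t\LL_\A}\,dt$ and $G_\sigma=\int_0^\infty e^{\sigma t}h_t\,dt$ \cite[10.32.10]{NIST}. So \eqref{eq:ker} holds for $\sigma<0$, by Fubini's theorem. Both sides of \eqref{eq:ker} are holomorphic in $\C\setminus[0,\infty)$. For the right side this follows from \eqref{est:B} and \eqref{est:G1} by dominated convergence, because $\omega$ is decreasing and $\omega(|\cdot|)\in L^1(\R^2)+L^\infty(\R^2)$. Hence the two sides agree for all $\sigma$.
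\end{proof}

Applying \eqref{est:sharp} to $h=G_\sigma$ and to $h=G_{\sigma+i\eps}-G_\sigma$, we conclude that
\begin{equation}\label{est:size}
|G_\sigma^\sharp(x,y)|\lesssim\omega\big(|\sigma|^{1/2}|x-y|\big)
\end{equation}
and that the H\"older estimate \eqref{est:holder} holds. No other bound on the kernel will be used.

\subsection{A basic lemma}
We recall the off-diagonal Marcinkiewicz theorem, in the form due to Stein and Weiss; see \cite[Theorem 1.4.19]{Gra}.

\begin{lemma}\label{lem:M}
Let $1<p_j<q_j<\infty$ for $j=0,1$, with $p_0\ne p_1$ and $q_0\ne q_1$. Let $T$ be a linear operator on simple functions such that
\[
\lambda\,\big|\{|T\one_E|>\lambda\}\big|^{1/q_j}\le M|E|^{1/p_j},\qquad j=0,1,
\]
for all $\lambda>0$ and all sets $E$ of finite measure. If $(1/p,1/q)$ lies on the open segment joining the two points $(1/p_j,1/q_j)$, then $\|Tf\|_q\le CM\|f\|_p$ for simple $f$, where $C$ depends only on the exponents.
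\end{lemma}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

By density and duality, it is enough to prove
\begin{equation}\label{est:bil}
|\langle R(\sigma)f,g\rangle|\le C|\sigma|^{\frac1p-\frac1q-1}\|f\|_p\|g\|_{q'}
\end{equation}
for simple $f$ and $g$. Since $G_{\lambda^2\sigma}^\sharp(x,y)=G_\sigma^\sharp(\lambda x,\lambda y)$ for $\lambda>0$, we may take $|\sigma|=1$. We may also take $\im\sigma>0$. Indeed, $R(\bar\sigma)=R(\sigma)^*$, the range of exponents is invariant under $(p,q)\mapsto(q',p')$, and $\sigma=-1$ is reached by continuity. In particular $\sigma$ belongs to
\[
\Omega=\{\sigma\in\C:\ |\sigma|\ge1,\ \im\sigma>0\},
\]
a set which is mapped into itself by $\sigma\mapsto\sigma+i\eps$ for every $\eps>0$.

The key step is the following statement, in which the magnetic field plays no role. Its proof is given in the next section.

\begin{theorem}\label{thm:abs}
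Let $R(\sigma)$ be the resolvent of a self-adjoint operator on $L^2(\R^2)$, and assume that
\begin{equation}\label{hyp}
\|R(\sigma+i\eps)-R(\sigma)\|_{L^1\to L^\infty}\le M\eps^{1/2},\qquad \sigma\in\Omega,\ \eps>0 .
\end{equation}
If $E,F$ have finite measure, $|f|\le\one_E$ and $|g|\le\one_F$, then for all $\sigma\in\Omega$,
\begin{equation}\label{est:rwt}
|\langle R(\sigma)f,g\rangle|\le2(M+1)\min\big\{|E|^{\frac{11}{12}}|F|^{\frac34},\ |E|^{\frac34}|F|^{\frac{11}{12}}\big\}.
\end{equation}
\end{theorem}

By \eqref{est:holder}, the resolvent of $\LL_\A$ satisfies \eqref{hyp} with an absolute constant $M$. We distinguish three cases, according to the position of $(1/p,1/q)$ in the pentagon \eqref{pent}.

\smallskip
{\bf Case 1: the open side $QQ'$.} Apply \eqref{est:rwt} with
\[
f=\one_E,\qquad F=\{|R(\sigma)\one_E|>\lambda\},\qquad g=\one_F\,\frac{R(\sigma)\one_E}{|R(\sigma)\one_E|}.
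\]
Here $|F|<\infty$ because $R(\sigma)\one_E\in L^2$. The left side of \eqref{est:rwt} is at least $\lambda|F|$, so
\[
\lambda|F|^{\frac14}\lesssim|E|^{\frac{11}{12}},\qquad \lambda|F|^{\frac1{12}}\lesssim|E|^{\frac34}.
\]
These are the hypotheses of Lemma \ref{lem:M} at $Q'$ and $Q$, and \eqref{est:bil} follows.

\smallskip
{\bf Case 2: the open sides $SP'$ and $PS$.} The function $\omega(|x|)$ has a logarithmic singularity at the origin and decays like $|x|^{-1/2}$. It therefore belongs to $L^m(\R^2)$ for $4<m<\infty$. By \eqref{est:size} and Young's inequality, \eqref{est:bil} holds for $(p,q)=(1,m)$ and for $(p,q)=(m',\infty)$.

\smallskip
{\bf Case 3: the interior.} The convex hull of these three open sides contains the interior of the pentagon. The Riesz--Thorin theorem gives \eqref{est:bil} there.

\smallskip
All the constants depend only on $p$ and $q$, and Theorem \ref{thm:main} is proved. \qed

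\section{The proof of Theorem \ref{thm:abs}}\label{sec:abs}

We may assume $|E|,|F|>0$. By \eqref{hyp}, for every $\sigma\in\Omega$ and $\eps>0$,
\begin{equation}\label{est:split}
|\langle R(\sigma)f,g\rangle|\le M\eps^{1/2}|E||F|+|\langle R(\sigma+i\eps)f,g\rangle| .
\end{equation}

{\bf Step 1: the diagonal bound.} Take $g=f$ and $F=E$ in \eqref{est:split}, and use $\|R(\sigma+i\eps)\|_{L^2\to L^2}\le\eps^{-1}$. With $\eps=|E|^{-2/3}$, we get
\begin{equation}\label{est:diag}
|\langle R(\sigma)f,f\rangle|\le M\eps^{1/2}|E|^2+\eps^{-1}|E|=(M+1)|E|^{\frac53},\qquad \sigma\in\Omega .
\end{equation}

{\bf Step 2: the off-diagonal bound.} Let $\eps>0$ be arbitrary again, and put $\tau=\sigma+i\eps\in\Omega$. By the spectral theorem and \eqref{est:diag} at the point $\tau$,
\begin{equation}\label{est:L2}
\|R(\tau)f\|_2^2=\|R(\tau)^*f\|_2^2=\frac{\im\langle R(\tau)f,f\rangle}{\im\tau}\le(M+1)\,\eps^{-1}|E|^{\frac53}.
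\end{equation}
Now \eqref{est:split} and the Cauchy--Schwarz inequality yield
\[
|\langle R(\sigma)f,g\rangle|\le(M+1)\Big(\eps^{1/2}|E||F|+\eps^{-1/2}|E|^{\frac56}|F|^{\frac12}\Big).
\]
For $\eps=|E|^{-1/6}|F|^{-1/2}$, both terms in parentheses equal $|E|^{\frac{11}{12}}|F|^{\frac34}$. This is the first bound in \eqref{est:rwt}. For the second, write $\langle R(\tau)f,g\rangle=\langle f,R(\tau)^*g\rangle$ and apply \eqref{est:L2} to $g$, which exchanges the roles of $E$ and $F$. \qed

\section{Appendix}

It remains to verify \eqref{est:B}. If $\alpha=0$, then $B_\alpha=0$, so let $0<\alpha<1$. We have $\sin(\pi\nu_k)=(-1)^k\sin(\pi\alpha)$ for $k\ge0$, and $\sin(\pi\nu_k)=-(-1)^k\sin(\pi\alpha)$ for $k<0$. Summing over these two ranges separately,
\begin{align*}
B_\alpha(s,\theta)&=\frac{\sin(\pi\alpha)}\pi\Big(\frac{e^{-\alpha s}}{1+e^{i\theta-s}}+\frac{e^{\alpha s}}{1+e^{i\theta+s}}\Big)\\
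&=\frac{\sin(\pi\alpha)}\pi\cdot\frac{\cosh((1-\alpha)s)+e^{-i\theta}\cosh(\alpha s)}{\cosh s+\cos\theta}.
\end{align*}
Let $c=\cos(\theta/2)>0$, so that $|1+e^{-i\theta}|=2c$ and $\cosh s+\cos\theta=\cosh s-1+2c^2$. For $s\le1$, the numerator of the last fraction is $1+e^{-i\theta}+O(s^2)$, so the fraction has modulus
\[
\lesssim\frac{c+s^2}{c^2+s^2}\le1+\frac c{c^2+s^2}.
\]
For $s\ge1$, its modulus is $\lesssim e^{-\alpha s}+e^{-(1-\alpha)s}$. Since $\int_0^\infty c\,(c^2+s^2)^{-1}ds=\pi/2$, we conclude that
\[
\int_0^\infty|B_\alpha(s,\theta)|\,ds\lesssim\sin(\pi\alpha)\Big(1+\frac1\alpha+\frac1{1-\alpha}\Big)\lesssim1 .
\]

\end{document}
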